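\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Inv}{\mathcal P}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[Invariant measures beyond reflexivity]{Frequent hypercyclicity and invariant measures\\ beyond reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
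\subjclass{47A16, 47A35, 37A05, 46B10}
\keywords{Frequently hypercyclic operators, invariant measures, quasi-reflexive spaces}

\begin{abstract}
Grivaux and Matheron proved that on a reflexive Banach space, every frequently hypercyclic operator $T$ has an invariant probability measure with full support. We extend their theorem to all quasi-reflexive spaces. More generally, it holds on any separable Banach space $X$ if the operator $T\co$ induced on $X^{**}/X$ has only finitely many unimodular approximate eigenvalues. When $X^{**}$ is separable, we determine exactly which operators $T\co$ force the existence of such a measure. It follows that quasi-reflexivity is the weakest sufficient assumption on the separable quotient $X^{**}/X$. We also show that every non-reflexive separable Banach lattice, for instance $\ell^1$ or $L^1$, carries a frequently hypercyclic operator whose only invariant probability measure is $\delta_0$.
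\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General background}
All Banach spaces in this paper are complex, and $\LL(X)$ is the algebra of bounded operators on $X$. Unless otherwise stated, a \emph{measure} on a separable Banach space is a Borel probability measure. For $T\in\LL(X)$, we write $\Inv_T(X)$ for the set of $T$-invariant measures, which always contains $\delta_0$, and $\Per(T)$ for the set of periodic vectors. The operator $T$ is \emph{frequently hypercyclic} if there is $x\in X$ such that
$$\mathcal N_T(x,U):=\{n\in\N;\ T^nx\in U\}$$
has positive lower density for every nonempty open set $U$. See \cite{BM} for background.

Our starting point is the following theorem of Grivaux and Matheron \cite[Theorem 1.3]{GM}: \emph{a frequently hypercyclic operator $T$ on a reflexive space has an invariant measure $m$ with full support such that $m(\Per(T))=0$.} Their proof rests on weak compactness, and it also covers adjoint operators on separable dual spaces \cite[Remark 3.5]{GM}. Within that class, Grivaux and L\'opez-Mart\'inez \cite{GL} showed that an invariant measure with full support exists precisely when $T$ is reiteratively recurrent, and L\'opez-Mart\'inez \cite{L} carried the method over to dual Fr\'echet spaces.

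Some assumption is necessary. Answering \cite[Question 1.6]{GM}, Zhao \cite{Z} has shown that a frequently hypercyclic weighted shift on $c_0$ may have no invariant measure other than $\delta_0$. We know of no earlier result which decides the matter for arbitrary operators on James's space, or on $\ell^1$.

\begin{question}\label{Q}
How far can one move away from reflexivity before the theorem of Grivaux and Matheron fails?
\end{question}

\subsection{Quasi-reflexive spaces}
Set $X\co:=X^{**}/X$, and let $q:X^{**}\to X\co$ be the quotient map. Every operator $T$ induces an operator $T\co$, defined by $T\co q=qT^{**}$. The space $X$ is reflexive when $X\co=\{0\}$, and it is called \emph{quasi-reflexive} when $\dim X\co<\infty$.

\begin{theorem}\label{A}
Let $T$ be a frequently hypercyclic operator on a separable Banach space $X$. Assume that $T\co$ has only finitely many approximate eigenvalues on the unit circle $\T$. Then $T$ has an invariant measure $m$ with full support such that $m(\Per(T))=0$. In particular, this holds for every frequently hypercyclic operator on a quasi-reflexive space.
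\end{theorem}

Quasi-reflexive spaces are isomorphic to dual spaces, but their frequently hypercyclic operators need not be adjoints with respect to any predual (Remark \ref{nonadjoint}). So even the last statement is not contained in \cite{GM} or \cite{GL}.

\subsection{An exact criterion}
For spaces with separable bidual, we can say exactly what must be required of $T\co$.

\begin{definition}
An operator $S$ on a separable Banach space $Y$ is \emph{almost surely algebraic} if there is a nonzero polynomial $p$ such that $\mu(\ker p(S))=1$ for every $\mu\in\Inv_S(Y)$.
\end{definition}

Algebraic operators and operators with $\Inv_S(Y)=\{\delta_0\}$ have this property. An operator with infinitely many unimodular eigenvalues does not have it, since the uniform measure on the circle $\T y$ is invariant for each corresponding eigenvector $y$.

\begin{theorem}\label{B}
For any operator $S$ on a separable Banach space $Y$, the following assertions are equivalent.
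\begin{enumerate}
\item[\rm(1)] $S$ is almost surely algebraic.
\item[\rm(2)] Every frequently hypercyclic Banach space operator $T$ such that $T\co$ is similar to $S$ has an invariant measure $m$ with full support and $m(\Per(T))=0$.
\item[\rm(3)] Every such operator $T$ has an invariant measure other than $\delta_0$.
\end{enumerate}
\end{theorem}

The theorem of Grivaux and Matheron is the case $Y=\{0\}$. Theorem \ref{B} shows that both statements in Theorem \ref{A} are optimal.

\begin{corollary}\label{sharp}
{\rm(a)} Let $Y$ be a separable Banach space. The conclusion of Theorem \ref{A} holds for all frequently hypercyclic operators on all spaces $X$ with $X\co\simeq Y$ if and only if $\dim Y<\infty$.

{\rm(b)} Let $\Lambda\subset\T$ be compact. The same conclusion holds for all frequently hypercyclic operators $T$ with $\sigma(T\co)\cap\T\subset\Lambda$ if and only if $\Lambda$ is finite.
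\end{corollary}

\subsection{Classical spaces}
In many cases the counterexample can be built on a prescribed space.

\begin{theorem}\label{C}
Let $X$ be a separable Banach space containing a complemented copy of $c_0$ or of some $\ell^p$, $1\le p<\infty$. Assume that $A\co$ has infinitely many unimodular eigenvalues for some $A\in\LL(X)$. Then there is a frequently hypercyclic operator $T$ on $X$ with $\Inv_T(X)=\{\delta_0\}$. This applies to every separable space containing $c_0$ or a complemented copy of $\ell^1$.
\end{theorem}

Taking $X=\ell^1$, we see that the word ``adjoint'' cannot be removed from the results of \cite{GM,GL} on separable dual spaces. We also obtain a converse to the theorem of Grivaux and Matheron in two large classes.

\begin{corollary}\label{lattice}
Let $X$ be a separable Banach lattice (for example, a space with an unconditional basis), or let $X=\ell^p(Z)$ with $Z$ separable and $1<p<\infty$. Then every frequently hypercyclic operator on $X$ has an invariant measure other than $\delta_0$ if and only if $X$ is reflexive.
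\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec2} contains the proofs of Theorem \ref{A} and of the implication $(1)\Rightarrow(2)$ in Theorem \ref{B}. In Section \ref{sec3} we isolate a property, called richness, which can be extracted from any operator that is not almost surely algebraic. Section \ref{sec4} uses it to construct frequently hypercyclic operators without nontrivial invariant measures. The remaining statements are deduced in Section \ref{sec5}, where we also indicate what is left open.

\section{Construction of invariant measures through the bidual}\label{sec2}

The plan is to produce a stationary sequence in $X^{**}$, and then to send it into $X$ by a polynomial in $T^{**}$.

\subsection{Stationary orbits}
Let $S$ be an operator on a Banach space $Y$, possibly non-separable, and let $\theta$ be an invertible measure-preserving transformation of a probability space $(\Omega,\PP)$. We call $y:\Omega\to Y$ a \emph{stationary orbit} of $S$ if $y\circ\theta=Sy$ and every finite linear combination of the maps $y_n:=y\circ\theta^n$, $n\in\Z$, has measurable norm. If $Y$ is separable, every $\mu\in\Inv_S(Y)$ is the law of a measurable stationary orbit: take the natural extension of $(Y,\mu,S)$.

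\begin{fact}\label{growth}
A stationary orbit satisfies $\log(1+\|y_n\|)=o(|n|)$ almost surely as $n\to\pm\infty$.
\end{fact}

\begin{proof}
Put $h:=\log(1+\|y\|)$. The function $h\circ\theta-h$ is bounded above, so its Birkhoff averages for $\theta$ and for $\theta^{-1}$ converge almost surely in $[-\infty,\infty)$. These averages telescope, and hence tend to $0$ in probability. So both limits are $0$.
\end{proof}

The next lemma uses entire functions of exponential type zero, an idea which Shkarin \cite{Sh} employed to show that the spectrum of a frequently hypercyclic operator has no isolated point. We work with norms only, because functionals on $X\co$ need not be measurable in our application.

\begin{lemma}\label{finite}
Assume that the approximate eigenvalues of $S$ on $\T$ form a finite set $\{\lambda_1,\dots,\lambda_d\}$, and let $p(w):=\prod_{j}(w-\lambda_j)$. Then $p(S)y=0$ almost surely for every stationary orbit $y$ of $S$.
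\end{lemma}

\begin{proof}
After removing an invariant null set, we may assume that Fact \ref{growth} holds at every $\omega\in\Omega$. The Carleman transform
$$\widehat y(w):=\sum_{n\ge0}w^{-n-1}y_n\quad(|w|>1),\qquad \widehat y(w):=-\sum_{n\ge1}w^{n-1}y_{-n}\quad(|w|<1)$$
is then holomorphic off $\T$, and $(w-S)\widehat y(w)=y_0$. Near a point of $\T\setminus\{\lambda_1,\dots,\lambda_d\}$, the operators $w-S$ are uniformly bounded below. So $\widehat y$ is bounded there, and even Lipschitz, because
$$(w-S)\bigl(\widehat y(w)-\widehat y(w')\bigr)=(w'-w)\,\widehat y(w').$$
By Morera's theorem, $\widehat y$ extends holomorphically to $\C\setminus\{\lambda_1,\dots,\lambda_d\}$.

Using the principal branch of the power, set
$$F_j(\zeta):=\frac1{2\pi i}\int_{|w-\lambda_j|=\eps}(w/\lambda_j)^\zeta\,\widehat y(w)\,dw\qquad(\zeta\in\C).$$
This entire function does not depend on the small number $\eps>0$, so it has exponential type zero. Integrating $w^n\widehat y(w)$ over $|w|=2$ gives
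\begin{equation}\label{sumF}
y_n=\sum_{j=1}^d\lambda_j^nF_j(n)\qquad(n\ge0).
\end{equation}
We write $F_j^\omega$ to show the dependence on $\omega$. Replacing $\omega$ by $\theta\omega$ turns $\widehat y(w)$ into $S\widehat y(w)=w\widehat y(w)-y_0$. Hence $F_j^{\theta\omega}(\zeta)=\lambda_jF_j^\omega(\zeta+1)$. Riemann sums with nodes off $\T$ show that $\|F_j^\omega(\zeta)\|$ is measurable in $\omega$. Being continuous in $\zeta$, it is jointly measurable.

We claim that $F_j^\omega$ is almost surely constant. On the invariant set where $F_j^\omega\not\equiv0$, the function $u_\omega:=\log\|F_j^\omega\|$ is subharmonic, $u_\omega(\zeta)\le o(|\zeta|)$, and $u_{\theta\omega}=u_\omega(\cdot+1)$. Let $\nu_\omega$ be its Riesz measure and $m_\omega(t)$ its mean on $|\zeta|=t$. Jensen's formula gives, for $t\ge1$,
$$\nu_\omega(\{|\zeta|<t\})\log2\le m_\omega(2t)-m_\omega(1)\le o(t).$$
For a smooth compactly supported function $\chi\ge0$, the function
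$$G(\omega):=\int\chi\,d\nu_\omega=\frac1{2\pi}\int u_\omega\nabla^2\chi$$
is measurable and nonnegative, and
$$\sum_{n<N}G(\theta^n\omega)=\int\sum_{n<N}\chi(\zeta-n)\,d\nu_\omega(\zeta)=o(N).$$
By the ergodic theorem, $G=0$ almost everywhere. Using countably many functions $\chi$, we get $\nu_\omega=0$ for almost every $\omega$. Then $u_\omega$ is harmonic and bounded above by $o(|\zeta|)$, so it is constant. Thus $F_j^\omega$ is bounded, and the claim follows from Liouville's theorem.

By \eqref{sumF}, we conclude that $p(S)y=\sum_jp(\lambda_j)F_j(0)=0$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The following lemma adapts to the bidual the use of invariant means in \cite{GM,GL}.

\begin{lemma}\label{bidual}
Let $T\in\LL(X)$ and $x\in X$, and let $B\subset X$ be a closed ball with centre $b$ and radius $r$. Assume that $\mathcal N_T(x,B)$ has positive upper Banach density. Then $T^{**}$ has a stationary orbit $\Phi$ such that $\PP(\|\Phi-b\|\le r)>0$. Moreover, $\|\Psi-z\|$ is measurable for every $z\in X^{**}$ and every finite linear combination $\Psi$ of the maps $\Phi_n$.
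\end{lemma}

\begin{proof}
Extend $n\mapsto n+1$ to a homeomorphism $\theta$ of the Stone--\v Cech compactification $\beta\Z$. Choose intervals of $\N$, with lengths tending to infinity, in which the proportion of $\mathcal N_T(x,B)$ is bounded away from $0$. A cluster point $\PP_0$ of their uniform distributions is a $\theta$-invariant Radon probability on $\beta\Z$. It gives positive mass to the clopen set $\overline{\mathcal N_T(x,B)}$.

This set is contained in the open set
$$O:=\bigcup_{M\ge1}\overline{\{n\ge0;\ \|T^nx\|\le M\}},$$
and $\theta(O)\subset O$. The map $n\mapsto T^nx$ extends to a continuous map $\Phi:O\to(X^{**},w^*)$. By density, $\Phi\circ\theta=T^{**}\Phi$ on $O$ and $\|\Phi-b\|\le r$ on $\overline{\mathcal N_T(x,B)}$. The set $\Omega:=\bigcap_{n\ge0}\theta^n(O)$ satisfies $\theta(\Omega)=\Omega$ and $\PP_0(O\setminus\Omega)=0$. Let $\PP$ be the normalized restriction of $\PP_0$ to $\Omega$. The functions $\|\Psi-z\|$ are lower semicontinuous on $\Omega$, hence measurable.
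\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and of $(1)\Rightarrow(2)$ in Theorem \ref{B}]
Let $\Phi$ be as in Lemma \ref{bidual}. Since $\|q\Psi\|$ is the infimum of $\|\Psi-a\|$ over a countable dense set of vectors $a\in X$, the map $q\Phi$ is a stationary orbit of $T\co$. In both theorems, there is a nonzero polynomial $p$, independent of $\Phi$, such that
\begin{equation}\label{kill}
p(T\co)\,q\Phi=0\quad\text{almost surely.}
\end{equation}
For Theorem \ref{A}, this is Lemma \ref{finite}. For Theorem \ref{B}, the space $X^{**}$ is separable, so $\Phi$ is Borel measurable for the norm topology and the law of $q\Phi$ is $T\co$-invariant. Thus \eqref{kill} follows from assertion (1).

By \eqref{kill}, the map $\Psi:=p(T^{**})\Phi$ takes its values in $X$ almost surely. It is measurable because balls generate the Borel sets of $X$, and its law belongs to $\Inv_T(X)$ because $\Psi\circ\theta=T\Psi$.

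Let $U\subset X$ be nonempty and open. The adjoint of a hypercyclic operator has no eigenvalue \cite[Chapter 1]{BM}, so $p(T)$ has dense range. Choose $b\in X$ and $r>0$ such that $U$ contains the closed ball with centre $p(T)b$ and radius $r\|p(T)\|$. Lemma \ref{bidual}, applied to a frequently hypercyclic vector, gives $\Phi$ such that $\PP(\Psi\in U)>0$. Letting $U$ run through a countable basis and taking an infinite convex combination of the laws obtained, we get an invariant measure with full support.

Finally, \cite[Proposition 3.7]{GM} states that an operator which has an invariant measure with full support, and no positive power equal to the identity, has such a measure vanishing on its periodic vectors. This applies to $T$.
\end{proof}

\begin{remark}
We only used that $T$ is hypercyclic and that each nonempty open set is visited by some orbit with positive upper Banach density. So both results also hold for reiteratively hypercyclic operators.
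\end{remark}

\section{Rich operators}\label{sec3}

From now on, $E$ denotes $c_0$ or one of the spaces $\ell^p$, $1\le p<\infty$. Its canonical basis will be indexed by whichever countable set is convenient.

\subsection{Definition and examples}
Let $\Delta$ be an operator on a separable Banach space $R$. Given $\kappa>\max(1,\|\Delta\|)$ and $g\in R^*$, define a bounded operator $\Gamma_g:R\to\ell^1$ by
$$\Gamma_gr:=\bigl(\kappa^{-l}g(\Delta^lr)\bigr)_{l\ge0}.$$

\begin{definition}
The operator $\Delta$ is \emph{rich} if there is a countable family $\mathcal M$ of ergodic $\Delta$-invariant measures with the following property. For every $\kappa>\max(1,\|\Delta\|)$, $\tau\in\ell^1$, $\eps>0$ and every finite set $\mathcal M_0\subset\mathcal M$, there are $g\in R^*$ and $\mu\in\mathcal M$ such that
\begin{enumerate}
\item[(R1)] $\nu(\{r;\ \|\Gamma_gr\|\ge\eps\})<\eps$ for all $\nu\in\mathcal M_0$;
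\item[(R2)] $\mu(\{r;\ \|r\|<\eps\text{ and }\|\Gamma_gr-\tau\|<\eps\})>0$.
\end{enumerate}
\end{definition}

Thus $g$ hardly sees the measures in $\mathcal M_0$, while it reads a prescribed signal on small vectors charged by $\mu$.

\begin{lemma}\label{diagonal}
If $\lambda_1,\lambda_2,\ldots\in\T$ are distinct, then the operator on $E$ defined by $\Delta e_j=\lambda_je_j$ is rich.
\end{lemma}

\begin{proof}
The orbit closure of a finitely supported vector $\xi$ is a minimal rotation of a compact group. It therefore carries an ergodic measure whose support contains $\xi$. Let $\mathcal M$ consist of these measures, for vectors $\xi$ with rational coordinates. The members of a finite set $\mathcal M_0$ live on the first $j_0$ coordinates, for some $j_0$.

The sequences $v_j:=((\lambda_j/\kappa)^l)_{l\ge0}$, $j>j_0$, span a dense subspace of $\ell^1$. Indeed, a bounded sequence annihilating them defines a holomorphic function on the unit disc with infinitely many zeros of modulus $1/\kappa$. Choose a finite set $J\subset(j_0,\infty)$ and scalars $c_j$ with $\|\sum_Jc_jv_j-\tau\|<\eps$. Put $\xi:=\delta\sum_Je_j$ and $g:=\delta^{-1}\sum_Jc_je_j^*$, where $\delta>0$ is rational and so small that $\|\xi\|<\eps$. Then $\Gamma_g\xi=\sum_Jc_jv_j$ and $\Gamma_ge_j=0$ for $j\le j_0$, which gives (R2) and (R1).
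\end{proof}

\begin{lemma}\label{noncompact}
Assume that $\Delta\in\LL(R)$ has an invariant measure with full support, and that $p(\Delta)$ is compact for no nonzero polynomial $p$. Then $\Delta$ is rich.
\end{lemma}

\begin{proof}
By ergodic decomposition, there is a countable family $\mathcal M$ of ergodic measures such that every nonempty open set is charged by one of them. Fix $\kappa,\tau,\eps$ and $\mathcal M_0$. Choose a compact set $K_0$ with $\nu(K_0)>1-\eps$ for all $\nu\in\mathcal M_0$, and a number $c\in(\|\Delta\|,\kappa)$. The closed absolutely convex hull $K$ of $\{0\}\cup\bigcup_{l\ge0}c^{-l}\Delta^l(K_0)$ is compact, and $\Delta(K)\subset cK$. Hence the linear space $Z:=\bigcup_nnK$ is invariant under $h(\Delta)$ whenever $h$ is holomorphic near the disc $\{|w|\le c\}$.

We first show that there is $\xi\in R$ such that
\begin{equation}\label{free}
p(\Delta)\xi\notin Z\quad\text{for every nonzero polynomial }p.
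\end{equation}
The argument is Kaplansky's for locally algebraic operators \cite{K}. Suppose that there is no such $\xi$. Let $F_n$ be the set of all $\xi$ such that $p(\Delta)\xi\in nK$ for some $p$ of degree at most $n$ whose coefficients have $\ell^1$-norm $1$. These sets are closed and cover $R$, so $F_n-F_n$ is a neighbourhood of $0$ for some $n$. For the linear map induced by $\Delta$ on $R/Z$, every vector therefore has a minimal polynomial of degree at most $2n$. Let $p$ be one of largest degree. Since the least common multiple of the minimal polynomials of two vectors is the minimal polynomial of a third, $p(\Delta)R\subset Z$. By Baire's theorem again, $p(\Delta)$ is compact, a contradiction.

Take $\xi$ satisfying \eqref{free} and $\|\xi\|<\eps$, and let $0<\delta<\eps(1-c/\kappa)$. We claim that the absolutely convex set $\{\Gamma_g\xi;\ \sup_K|g|\le\delta\}$ is dense in $\ell^1$. Otherwise, some nonzero $(b_l)\in\ell^\infty$ is bounded by $1$ on it. With $f(w):=\sum_lb_l\kappa^{-l}w^l$, the bipolar theorem gives $f(\Delta)\xi\in\delta^{-1}K$. Write $f=ph$, where $p$ is a nonzero polynomial and $h$ is holomorphic and zero-free near $\{|w|\le c\}$. Applying $h(\Delta)^{-1}$, we contradict \eqref{free}.

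So there is $g$ with $\sup_K|g|\le\delta$ and $\|\Gamma_g\xi-\tau\|<\eps$. For $r\in K_0$ we have $\|\Gamma_gr\|\le\delta\sum_l(c/\kappa)^l<\eps$, which gives (R1). The open set in (R2) contains $\xi$, so it is charged by some $\mu\in\mathcal M$.
\end{proof}

\subsection{Extracting a rich operator}
Say that $\Delta\in\LL(R)$ \emph{injects into} $S\in\LL(Y)$ if there is an injective operator $\pi:R\to Y$ with $\|\pi\|\le1$ and $\pi\Delta=S\pi$.

\begin{fact}\label{eigen}
Let $Sy_j=\lambda_jy_j$ for $j\ge1$, where the $\lambda_j\in\T$ are distinct and $0<\|y_j\|\le2^{-j}$. Then $\pi r:=\sum_jr_jy_j$ injects the operator of Lemma \ref{diagonal} into $S$.
\end{fact}

\begin{proof}
Only injectivity needs checking. It holds because $\frac1n\sum_{l<n}\lambda_j^{-l}S^l\pi r\to r_jy_j$ for every $j$.
\end{proof}

We shall use the interpolation lemma of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}. Let $K$ be a compact absolutely convex subset of a separable Banach space $Y$, and let $\|\cdot\|_n$ be the gauge of $2^nK+2^{-n}B_Y$. Then $\{y\in Y;\ \sum_n\|y\|_n^2<\infty\}$, with its natural norm, is a separable reflexive space which contains $K$ and embeds continuously into $Y$.

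\begin{proposition}\label{extract}
Let $S$ be an operator on a separable Banach space $Y$. If $S$ is not almost surely algebraic, then some rich operator on a separable reflexive space injects into $S$.
\end{proposition}

\begin{proof}
If $S$ has infinitely many unimodular eigenvalues, use Fact \ref{eigen} with $E=\ell^2$. Otherwise, let $p_0$ be the monic polynomial having these eigenvalues as simple roots, and choose $\mu\in\Inv_S(Y)$ with $\mu(\ker p_0(S))<1$.

The measure $\mu$ is carried by countably many compact sets. After rescaling, they all lie in one compact set $K_0$. Fix $c>\|S\|$, and let $K$ be the closed absolutely convex hull of $\bigcup_lc^{-l}S^l(K_0)$. Then $K$ is compact and $S(K)\subset cK$. So $S$ acts boundedly on the interpolation space $R_0$ associated with $K$, and $\mu(R_0)=1$. Continuous injections between Polish spaces preserve Borel sets, so $\mu$ is an invariant Borel measure on $R_0$. Let $R$ be the closed linear span of its support in $R_0$, and let $\Delta$ be the restriction of $S$ to $R$.

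If $\xi_1,\xi_2,\dots$ are independent with law $\mu$, then the law of $\sum_{i\le n}c_i\xi_i$ is $\Delta$-invariant for all $c_i\in\mathbb Q+i\mathbb Q$. A convex combination of these countably many laws, with positive coefficients, has full support in $R$.

By Lemma \ref{noncompact}, it remains to exclude that $p(\Delta)$ is compact for some $p\ne0$. In that case, every approximate eigenvalue of $\Delta$ is a root of $p$ or an eigenvalue of $\Delta$, hence of $S$. So only finitely many of them lie on $\T$. By Lemma \ref{finite}, some product of distinct factors $\Delta-\lambda$, $\lambda\in\T$, vanishes $\mu$-almost everywhere, and hence on $R$. Cancelling the injective factors, we get $p_0(\Delta)=0$, contrary to the choice of $\mu$.
\end{proof}

\section{Frequently hypercyclic operators without invariant measures}\label{sec4}

\subsection{The statement}
Let $A$ be an operator on a separable Banach space $W$. Suppose that a rich operator $\Delta\in\LL(R)$ injects into $A\co$ through $\pi:R\to W\co$. Set
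$$W_1:=\{(z,r)\in W^{**}\times R;\ qz=\pi r\},\qquad\|(z,r)\|:=\max(\|z\|,\|r\|).$$
We identify $W$ with $W\times\{0\}$. Then $W_1/W\simeq R$, so $W_1$ is separable.

\begin{theorem}\label{machine}
There is a frequently hypercyclic operator $T$ on $X:=W_1\oplus E\oplus E\oplus E$ such that $\Inv_T(X)=\{\delta_0\}$ and $w\mapsto Tw-Aw$ is compact from $W$ into $X$.
\end{theorem}

The three copies of $E$ are added one at a time, always with the sum norm. The first destroys all nontrivial invariant measures, but still allows long pieces of $\Delta$-orbits to be imitated. The second joins these pieces into true orbits. The third uses such orbits to reach a dense sequence of targets. Adding finite shift blocks which feed into earlier coordinates is a device familiar from Menet's example \cite{Me} and the operators of C-type in \cite{GMM}. Infinitely many non-reflexive directions also play a decisive part in the Read-type operators of \cite{GR}.

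The following lemma will show that the last step creates no invariant measure.

\begin{lemma}\label{perturb}
Let $D,K$ be operators on a separable Banach space $X$. If $\Inv_D(X)=\{\delta_0\}$ and $\sum_{m\ge0}2^m\|D^mK\|\le1/2$, then $\Inv_{D+K}(X)=\{\delta_0\}$.
\end{lemma}

\begin{proof}
Let $(x_n)_{n\in\Z}$ be a measurable stationary orbit of $D+K$. By Fact \ref{growth}, $M_n:=\sup_{m\ge0}2^{-m}\|x_{n-m}\|$ is almost surely finite. So $x_n':=\sum_{m\ge0}D^mKx_{n-1-m}$ converges, and $\|x_n'\|\le M_{n-1}/2$. The stationary sequence $x_n-x_n'$ satisfies $x_{n+1}-x_{n+1}'=D(x_n-x_n')$, so it vanishes almost surely. Therefore
$$M_n=\max(\|x_n\|,M_{n-1}/2)=M_{n-1}/2.$$
Since $M_n$ and $M_{n-1}$ have the same law, $M_n=0$ almost surely.
\end{proof}

\subsection{Removing the invariant measures}
Choose $f_m\in W^*$, with $\|f_m\|\le2^{-m}$, which separate the points of the separable subspace $q^{-1}(\pi R)$ of $W^{**}$. Define a compact operator $\Theta:W\to E$ by $\Theta w:=\sum_mf_m(w)e_m$. Then $\Theta^{**}$ takes its values in $E$, and $(z,r)\mapsto\Theta^{**}z$ is injective on $W_1$.

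Regard the first copy of $E$ as the $E$-sum of a sequence of copies of $E$, with elements $h=(h_0,h_1,\dots)$. On $W_2:=W_1\oplus E$, define
\begin{gather*}
A_2(z,r,h):=\bigl(A^{**}z,\ \Delta r,\ (\Theta^{**}z,h_0,h_1,\dots)\bigr),\\
\rho(z,r,h):=r,\qquad|(z,r,h)|:=\|\Theta^{**}z\|+\|h\|.
\end{gather*}
Then $\rho A_2=\Delta\rho$, and $|\cdot|$ is a continuous \emph{norm} on $W_2$.

Under an $A_2$-invariant measure, every $h_l$ has the same law as $\Theta^{**}z$. Since $h_l\to0$ pointwise, all these variables vanish almost surely. Hence $\Inv_{A_2}(W_2)=\{\delta_0\}$.

\begin{fact}\label{imitate}
For all $r\in R$, $t\in\N$ and $\eps>0$, there is $u\in W_2$ such that $\rho u=r$ and
$$\|A_2^nu\|\le2\|\Delta^nr\|+\eps,\qquad|A_2^nu|\le\eps\qquad(0\le n\le t).$$
\end{fact}

\begin{proof}
Put $\delta:=\eps/(t+2)$ and $d_n:=\|\Delta^nr\|+\delta$. Choose $z$ with $qz=\pi r$, and let $z_n:=(A^{**})^nz$. Since $\|qz_n\|\le\|\Delta^nr\|$, there is $w_n\in W$ with $\|z_n-w_n\|<d_n$. Give $Z:=(W\times E)^{t+1}$ the maximum norm, and define $G:W\to Z$ and $\zeta\in Z$ by
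$$Gw:=\bigl(A^nw/d_n,\ \Theta A^nw/\delta\bigr)_{n\le t},\qquad\zeta:=\bigl(w_n/d_n,\ \Theta^{**}z_n/\delta\bigr)_{n\le t}.$$
Then $\|G^{**}z-\zeta\|<1$. A functional on $Z$ which vanishes on $G(W)$ also annihilates $G^{**}z$. By the Hahn--Banach theorem, there is therefore $w\in W$ with $\|Gw-\zeta\|<1$. For $n\le t$ we get
$$\|z_n-A^nw\|<2d_n,\qquad\|\Theta^{**}(z_n-A^nw)\|<\delta.$$
Take $u:=(z-w,r,0)$. The last component of $A_2^nu$ has norm at most $n\delta$, and both estimates follow.
\end{proof}

\subsection{Orbits which imitate the measures of $\Delta$}
Let $\mathcal M$ witness the richness of $\Delta$. By the ergodic theorem and Fact \ref{growth}, for each $\mu\in\mathcal M$ there is $\xi_\mu\in R$ such that
$$\frac1n\sum_{l<n}\delta_{\Delta^l\xi_\mu}\to\mu\ \text{ weakly}\qquad\text{and}\qquad\log(1+\|\Delta^n\xi_\mu\|)=o(n).$$
Set $t_i:=10^i$ and $J_i:=[t_i,2t_i)\cap\N$. Partition $\N$ into infinite arithmetic progressions $I_{\mu,k}$, where $(\mu,k)\in\mathcal M\times\N$. For $i\in I_{\mu,k}$, let $u_i$ be given by Fact \ref{imitate} with $r=\xi_\mu$, $t=t_i$ and $\eps=2^{-i}$. Let $\mathcal Q\subset W_2$ be a countable dense $A_2$-invariant set containing all the $u_i$, and let $(w_i)$ list each element of $\mathcal Q$ infinitely often.

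For $s=(i,1)$, $(i,2)$, $(i,3)$ respectively, define
$$(v_s,n_s):=(u_i,\,t_i),\quad(A_2^{t_i}u_i,\,2t_i),\quad(A_2^{t_i}w_i,\,2t_i),$$
and put $\gamma_s:=2^{-i}/(1+\|v_s\|)$. Index the basis of the second copy of $E$ as $e_{s,l}$, $1\le l\le n_s$, and let $\beta:=2\max(1,\|A_2\|)$. Extend $A_2$ to an operator $D$ on $V:=W_2\oplus E$ by
$$De_{s,l}:=\beta e_{s,l-1}\quad(l\ge2),\qquad De_{s,1}:=\beta\gamma_sv_s.$$
It is bounded since $\sum_s\gamma_s\|v_s\|<\infty$. The vectors $c_s:=\gamma_s^{-1}\beta^{-n_s}e_{s,n_s}$ satisfy
\begin{equation}\label{chain}
D^{n_s}c_s=v_s,\qquad\|D^nc_s\|=\gamma_s^{-1}\beta^{n-n_s}\quad(0\le n<n_s).
\end{equation}
Extend $\rho$ and $|\cdot|$ to $V$ by $\rho(w,h):=\rho w$ and $|(w,h)|:=|w|+\|h\|$.

\begin{fact}\label{kernel}
We have $\Inv_D(V)=\{\delta_0\}$, and $\ker^*(D):=\bigcup_n\ker D^n$ is dense in $V$.
\end{fact}

\begin{proof}
On $V/W_2$, the operator $D$ induces a direct sum of nilpotent blocks. So a $D$-invariant measure is carried by $W_2$, and hence equals $\delta_0$.

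The vectors $v$ such that $w:=D^lv\in\mathcal Q$ for some $l\ge0$ span a dense subspace of $V$. For such a vector, take $i$ large with $w_i=w$. By \eqref{chain}, $D^{t_i+l}$ annihilates $v-D^{t_i-l}c_{(i,3)}$, while
$$\|D^{t_i-l}c_{(i,3)}\|\le2^{i-t_i}(1+\|w\|).$$
So $v$ lies in the closure of $\ker^*(D)$.
\end{proof}

Put $b_i:=c_{(i,1)}-c_{(i,2)}$, and let $\ell_i$ be the least positive integer with $\beta^{-\ell_i}(\gamma_{(i,1)}^{-1}+\gamma_{(i,2)}^{-1})\le2^{-i}$. By Fact \ref{imitate} and the choice of $\xi_\mu$, we have $\ell_i=o(t_i)$ along each $I_{\mu,k}$. After deleting an initial segment of each $I_{\mu,k}$, we may assume that $\ell_i\le t_i/2$ there. By \eqref{chain},
\begin{equation}\label{block}
\begin{aligned}
\|D^nb_i\|&\le2^{-i}&&\text{if }0\le n\le t_i-\ell_i,\\
\|D^nb_i-A_2^{n-t_i}u_i\|&\le2^{-i}&&\text{if }t_i\le n\le2t_i-\ell_i,\\
D^nb_i&=0&&\text{if }n\ge2t_i.
\end{aligned}
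\end{equation}

The \emph{carrier} of type $(\mu,k)$ starting at $i_0$ is the vector
$$a:=\sum_{i\in I_{\mu,k},\ i\ge i_0}b_i.$$
Its \emph{time set} is $\mathcal J:=\bigcup_{i\in I_{\mu,k}}J_i$. Its \emph{model} is the sequence $(r_n)$ in $R$ given by $r_n:=\Delta^{n-t_i}\xi_\mu$ if $n\in J_i\subset\mathcal J$, and $r_n:=0$ if $n\notin\mathcal J$. Carriers of different types have disjoint time sets.

Fix $\kappa>\max(1,\|D\|,\|\Delta\|)$ for the rest of this section. We write $o_d(1)$ for a sequence which, for every $\delta>0$, has modulus at most $\delta$ outside a set of density zero.

\begin{lemma}\label{carrier}
With this notation, the following assertions hold.
\begin{enumerate}
\item[\rm(a)] $\|D^na\|\le2^{1-i_0}$ if $n$ lies in none of the intervals $(t_i/2,2t_i)$ with $i\in I_{\mu,k}$ and $i\ge i_0$.
\item[\rm(b)] $\|D^na\|\le2\|r_n\|+o_d(1)$ and $|D^na|+\|\rho D^na-r_n\|=o_d(1)$.
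\item[\rm(c)] If $U\subset R$ is open and $\mu(U)>0$, then $\{n\in\mathcal J;\ r_n\in U\}$ has positive lower density. If $F\subset R$ is closed and $0\notin F$, then $\{n;\ r_n\in F\}$ has upper density at most $2\mu(F)$.
\item[\rm(d)] Let $\phi=g\circ\rho-f$, where $g\in R^*$ and $f$ is a $|\cdot|$-continuous linear functional on $V$. Then
$\bigl\|(\kappa^{-l}\phi(D^{n+l}a))_{l\ge0}-\Gamma_gr_n\bigr\|_{\ell^1}=o_d(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{block}.

(b) The intervals $(t_i-\ell_i,t_i)$ and $(2t_i-\ell_i,2t_i)$, $i\in I_{\mu,k}$, have a union of density zero. Let $n\ge t_{i_0}$ lie outside it. Up to an error of norm at most $\sum_{i:\,2t_i>n}2^{-i}$, the vector $D^na$ equals $A_2^{n-t_i}u_i$ if $n\in J_i\subset\mathcal J$, and $0$ if $n\notin\mathcal J$. The estimates now follow from the choice of $u_i$.

(c) As $i\to\infty$ in $I_{\mu,k}$, the number of $n\in J_i$ with $r_n\in U$ is at least $(\mu(U)-o(1))t_i$, and the number with $r_n\in F$ is at most $(\mu(F)+o(1))t_i$. It suffices to note that $I_{\mu,k}$ has bounded gaps and that $t_1+\dots+t_i\le2t_i$.

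(d) Let $\delta>0$. By (b) and (c), there is $M$ such that $\|r_n\|\le M$ and $\|D^na\|\le2M+1$ outside a set of upper density at most $\delta$. By the choice of $\kappa$, there is $l_0$ such that, for these $n$, the terms with $l\ge l_0$ contribute at most $\delta$ to the norm. For each fixed $l<l_0$, we have $\phi(D^{n+l}a)-g(r_{n+l})=o_d(1)$ by (b), and $r_{n+l}=\Delta^lr_n$ outside a set of density zero. So the norm exceeds $2\delta$ on a set of upper density at most $\delta$. As $\delta$ is arbitrary, (d) follows.
\end{proof}

\subsection{The form of the operator}
Let $(e_n)_{n\ge1}$ be the basis of the third copy of $E$, and let $P$ be the projection of $X=V\oplus E$ onto $V$. By Fact \ref{kernel}, there is a dense sequence $(y_k)_{k\ge1}$ in $X$ with
$$y_k\in\ker^*(D)\oplus\operatorname{span}(e_1,\dots,e_{k-1}).$$
Let $F_k\subset V$ be the finite-dimensional space spanned by the $D$-orbits of $Py_1,\dots,Py_k$.

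We shall choose integers $L_k\ge1$, numbers $\eta_k>0$, and functionals $\phi_k\in V^*$ vanishing on $F_k$. Cut $(e_n)$ into consecutive blocks $(e_{k,0},\dots,e_{k,L_k-1})$, with linear spans $H_k$. Let $S_k\in\LL(X)$ send $e_{k,l}$ to $\kappa e_{k,l-1}$ for $l\ge1$, and vanish on $V$ and on all other basis vectors. For $k\ge0$, set
$$D_kx:=DPx+\sum_{j\le k}\bigl(S_jx+\kappa^{1-L_j}\phi_j(Px)\,e_{j,L_j-1}\bigr),\qquad T_kx:=D_kx+\sum_{j\le k}\eta_j\,e_{j,0}^*(x)\,y_j.$$

Let $Z_k:=F_k+H_1+\dots+H_{k-1}$, so that $y_k\in Z_k$. Since $\phi_j$ vanishes on $F_i$ for $j\ge i$, each space in the chain
$$\{0\}\subset F_1\subset F_1+H_1\subset F_2+H_1\subset F_2+H_1+H_2\subset\dots\subset Z_k$$
is invariant under $D_{k-1}$ and $T_{k-1}$. On each successive quotient, these operators act as $D$ or as some $S_j$, hence nilpotently. So $D_{k-1}$ and $T_{k-1}$ are nilpotent on $Z_k$. Moreover, $D_m=D_{k-1}$ on $Z_k$ for all $m\ge k$.

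Once $T_{k-1}$ is known, fix $N_k\ge1$ with $T_{k-1}^{N_k}(Z_k)=\{0\}$, and put $C_k:=\max_{0\le m\le N_k}\|T_{k-1}^m\|$. For $v\in V$, we have $T_{k-1}^nv\in D^nv+Z_k$ for all $n$. Hence $T_{k-1}^nv=T_{k-1}^{N_k}D^{n-N_k}v$ for $n\ge N_k$, and
\begin{equation}\label{memory}
\|T_{k-1}^nv\|\le C_k\,\|D^{(n-N_k)^+}v\|\qquad(v\in V,\ n\ge0).
\end{equation}

We now compare $T_k$ with $T_{k-1}$. Write $L=L_k$ and $N=N_k$. Given $v\in V$, put $s(n):=\phi_k(D^nv)$ for $n\ge0$ and $s(n):=0$ for $n<0$. Then
$$T_k^nv=T_{k-1}^nv+\eta_k\sum_{m=0}^{N-1}s(n-L-1-m)\,T_{k-1}^my_k+\sum_{l=0}^{L-1}\kappa^{-l}s(n-L+l)\,e_{k,l}.$$
This follows by induction on $n$, because the sum of the first two terms lies in $D^nv+Z_k$, where $\phi_k\circ P$ equals $s(n)$. For $n\in\Z$ and $\alpha\in\ell^1$, set
\begin{gather*}
\Sigma_nv:=(\kappa^{-l}s(n+l))_{l\ge0}\in\ell^1,\\
Q\alpha:=\eta_k\sum_{l=0}^{N-1}\kappa^l\alpha_l\,T_{k-1}^{N-1-l}y_k+\kappa^N\sum_{l=0}^{L-1}\alpha_{N+l}\,e_{k,l}.
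\end{gather*}
The formula above becomes
\begin{equation}\label{compare}
T_k^nv=T_{k-1}^nv+Q\,\Sigma_{n-L-N}v\qquad(v\in V,\ n\ge0).
\end{equation}
Note that $\Sigma_n$ does not depend on $L$, and that $\|Q\|$ has a bound which depends on neither $L$ nor $\phi_k$. Also, $Q\tau=y_k$, where $\tau\in\ell^1$ has the single nonzero coordinate $\tau_{N-1}=\eta_k^{-1}\kappa^{1-N}$.

\subsection{Choice of the parameters}

\begin{lemma}\label{induction}
One can choose $L_k,\eta_k,\phi_k$ and carriers $a_k$ of types $(\mu_k,k)$, with time sets $\mathcal J_k$, such that the following holds for $x_k:=a_1+\dots+a_k$ (and $x_0:=0$).
\begin{enumerate}
\item[\rm(i)] $\eta_k\sum_{m\ge0}2^m\|D_{k-1}^my_k\|\le2^{-k-1}$, $\ \kappa^{1-L_k}\|\phi_k\|\le2^{-k}$ and $\|a_k\|\le2^{-k}$.
\item[\rm(ii)] The set $\mathcal G_k:=\{n\in\mathcal J_k;\ \|T_k^nx_k-y_k\|\le2^{-k}\}$ has lower density $d_k>0$.
\item[\rm(iii)] With $\vartheta_k:=2^{-k}\min(1,d_1,\dots,d_{k-1})$, the set
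$$\mathcal B_k:=\{n\in\mathcal J_1\cup\dots\cup\mathcal J_{k-1};\ \|T_k^nx_k-T_{k-1}^nx_{k-1}\|>2^{-k}\}$$
satisfies $\#(\mathcal B_k\cap[0,n))\le\vartheta_kn$ for every $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the first $k-1$ steps have been carried out, and put $N:=N_k$. Choose $\eta_k$ as in (i); the sum there has finitely many nonzero terms. This determines $\tau$, and a constant $C\ge C_k$ which bounds $\|Q\|$ for every value of $L$. Set $\eps:=\vartheta_k/(8kC)$.

\smallskip
\emph{Choice of $\phi_k$.} Apply richness to $\kappa,\tau,\eps$ and $\mathcal M_0=\{\mu_1,\dots,\mu_{k-1}\}$. We get $g\in R^*$ satisfying (R1), and $\mu_k\in\mathcal M$ charging the open set
$$U:=\{r\in R;\ \|r\|<\eps,\ \|\Gamma_gr-\tau\|<\eps\}.$$
Since $|\cdot|$ is a norm and $\dim F_k<\infty$, some $|\cdot|$-continuous functional $f$ on $V$ agrees with $g\circ\rho$ on $F_k$. Set $\phi_k:=g\circ\rho-f$.

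\smallskip
\emph{Choice of $L_k$.} Let $B:=\{n\in\Z;\ \|\Sigma_nx_{k-1}\|>2k\eps\}$. This set is bounded below, since $\|\Sigma_nv\|=\kappa^n\|\Sigma_0v\|$ for $n<0$. By (R1) and Lemma \ref{carrier}(c),(d), applied to $a_1,\dots,a_{k-1}$, the set $B\cap\N$ has upper density at most $2(k-1)\eps$. So there is $c>0$ such that $\#(B\cap(-\infty,n))\le2k\eps n+c$ for all $n\ge0$. If $L$ is large, then $B+L+N\subset[c/(k\eps),\infty)$, and therefore
\begin{equation}\label{bad}
\#\bigl((B+L+N)\cap[0,n)\bigr)\le3k\eps n\le\vartheta_kn\qquad(n\ge0).
\end{equation}
By Poincar\'e's recurrence theorem, $\mu_k(U\cap\Delta^{-L}(U))>0$ for infinitely many $L$. Take such an $L=L_k$, large enough for \eqref{bad} and the second inequality in (i) to hold. Now $T_k$, $N_{k+1}$ and $C_{k+1}$ are determined.

\smallskip
\emph{Choice of $a_k$.} Take $i_0$ with $t_{i_0}\ge N_{k+1}$ and $C_{k+1}2^{1-i_0}\le2^{-k-1}$. Let $a_k$ be the carrier of type $(\mu_k,k)$ starting at $i_0$, and let $(r_n)$ be its model. Then $\|a_k\|\le2^{-k}$, so (i) holds.

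\smallskip
\emph{Proof of} (iii). Let $n\in\mathcal J_j$ with $j<k$, so that $n\in J_{i'}$ for some $i'\notin I_{\mu_k,k}$. Let $i\in I_{\mu_k,k}$ with $i\ge i_0$. If $i'<i$, then $n<t_i/2$. If $i'>i$, then $n-N_{k+1}\ge9t_i$. So Lemma \ref{carrier}(a) applies to $(n-N_{k+1})^+$, and \eqref{memory} gives $\|T_k^na_k\|\le2^{-k-1}$. If moreover $n\notin B+L+N$, then \eqref{compare} gives
$$\|T_k^nx_{k-1}-T_{k-1}^nx_{k-1}\|\le2kC\eps\le2^{-k-1}.$$
Thus $\mathcal B_k\subset B+L+N$, and (iii) follows from \eqref{bad}.

\smallskip
\emph{Proof of} (ii). By Lemma \ref{carrier}(c), the set of all $m\in\mathcal J_k$ with $r_m\in U\cap\Delta^{-L}(U)$ has positive lower density. For such $m$, put $n:=m+L+N$. Discarding a set of density zero, we may assume that $m$, $n$ and $n-N_{k+1}$ lie in the same interval $J_i$. In particular, $r_{m+L}=\Delta^Lr_m\in U$. By \eqref{compare},
$$T_k^nx_k-y_k=T_k^nx_{k-1}+T_{k-1}^na_k+Q(\Sigma_ma_k-\tau).$$
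The models of $a_1,\dots,a_{k-1}$ vanish at $n-N_{k+1}$. So \eqref{memory} and Lemma \ref{carrier}(b),(d) give, for these values of $m$,
\begin{align*}
\|T_k^nx_{k-1}\|&\le C_{k+1}\|D^{n-N_{k+1}}x_{k-1}\|\le o_d(1),\\
\|T_{k-1}^na_k\|&\le C\|D^{m+L}a_k\|\le2C\eps+o_d(1),\\
\|Q(\Sigma_ma_k-\tau)\|&\le C\|\Gamma_gr_m-\tau\|+o_d(1)\le C\eps+o_d(1).
\end{align*}
After discarding another set of density zero, the sum is at most $4C\eps\le2^{-k}$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{machine}}
By (i), the operators $D_k$ and $T_k$ are uniformly bounded and converge strongly to operators $D_\infty$ and $T=D_\infty+K$, where
$$Kx=\sum_{k\ge1}\eta_k\,e_{k,0}^*(x)\,y_k.$$
Also, $x_k$ converges to some $x_\infty\in X$. Hence $T_k^nx_k\to T^nx_\infty$ for every $n$.

Fix $j\ge1$. By (ii) and (iii), the set $\mathcal G_j\setminus\bigcup_{k>j}\mathcal B_k$ has lower density at least $d_j-\sum_{k>j}\vartheta_k\ge d_j/2$. For $n$ in this set,
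$$\|T^nx_\infty-y_j\|\le2^{-j}+\sum_{k>j}2^{-k}=2^{1-j}.$$
Since every tail of $(y_j)$ is dense in $X$, the vector $x_\infty$ is frequently hypercyclic for $T$.

We have $PD_\infty=DP$. By Fact \ref{kernel}, a $D_\infty$-invariant measure is therefore carried by $\ker P$, where $D_\infty$ is a direct sum of nilpotent blocks. So $\Inv_{D_\infty}(X)=\{\delta_0\}$. Since $D_\infty^my_k=D_{k-1}^my_k$, property (i) gives $\sum_m2^m\|D_\infty^mK\|\le1/2$. By Lemma \ref{perturb}, $\Inv_T(X)=\{\delta_0\}$.

Finally, for $w\in W$, the vector $Tw-Aw$ is the sum of $(\Theta w,0,0,\dots)$, in the first copy of $E$, and of $\sum_k\kappa^{1-L_k}\phi_k(w)e_{k,L_k-1}$. Both terms define compact operators. \qed

\section{Optimality of the assumptions}\label{sec5}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{sharp}}
We use Bellenot's $J$-sum \cite{Be}. Let $\{0\}=Y_0\subset Y_1\subset\cdots$ be finite-dimensional subspaces with dense union in $Y$. For a sequence $y=(y_n)_{n\ge0}$ with $y_n\in Y_n$, put
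$$2\|y\|_J^2:=\sup_{n_1<\dots<n_k}\Bigl(\sum_{i<k}\|y_{n_{i+1}}-y_{n_i}\|^2+\|y_{n_k}\|^2\Bigr).$$
Let $W$ be the completion of the finitely supported sequences. Bellenot proved that the coordinate maps identify $W^{**}$ with the space of all sequences of finite norm, and that $y\mapsto\lim y_n$ induces an isomorphism of $W\co$ onto $Y$.

\begin{proof}[Proof of Theorem \ref{B}]
We proved $(1)\Rightarrow(2)$ in Section \ref{sec2}, and $(2)\Rightarrow(3)$ is clear. Assume that (1) fails. Choose the spaces $Y_n$ above with $S(Y_n)\subset Y_{n+1}$, and define $A\in\LL(W)$ by
$$A(y_0,y_1,\dots):=(0,Sy_0,Sy_1,\dots).$$
Then $A^{**}$ is given by the same formula, so $A\co$ is similar to $S$. By Proposition \ref{extract}, a rich operator on a separable reflexive space $R$ injects into $A\co$. Let $X$ and $T$ be given by Theorem \ref{machine} with $E=\ell^2$, and let $j:W\to X$ be the inclusion.

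The space $X/W\simeq R\oplus\ell^2$ is reflexive, so $X^{**}=X+W^{\perp\perp}$. Since also $X\cap W^{\perp\perp}=W$, the map $j\co:W\co\to X\co$ is an isomorphism. As $Tj-jA$ is compact, $T\co j\co=j\co A\co$. Thus $T\co$ is similar to $S$, and (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Both conditions are sufficient by Theorem \ref{A}. For necessity, we apply Theorem \ref{B} to an operator $S$ with infinitely many unimodular eigenvalues. In (a), take a biorthogonal sequence $(y_j,y_j^*)$ in the infinite-dimensional space $Y$, and put $Sy:=y+\sum_j(\lambda_j-1)y_j^*(y)y_j$, where the distinct numbers $\lambda_j\in\T$ tend to $1$ fast enough. In (b), take a diagonal operator on $\ell^2$ with distinct entries in $\Lambda$.
\end{proof}

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{lattice}}
We use the following observation: if $F:=\ker(A-\lambda)$ is not reflexive, then $\lambda$ is an eigenvalue of $A\co$. Indeed, $A^{**}=\lambda$ on $F^{\perp\perp}$, and $q(F^{\perp\perp})\ne\{0\}$.

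\begin{proof}[Proof of Theorem \ref{C}]
Let $E$ be the sequence space which is complemented in $X$, so that $X\simeq X\oplus E$. Choose $z_j\in X^{**}$ with $\|z_j\|\le2^{-j}$ such that the $qz_j$ are eigenvectors of $A\co$ for distinct unimodular eigenvalues. By Lemma \ref{diagonal} and Fact \ref{eigen}, Theorem \ref{machine} applies with $W=X$, $R=E$ and $\pi r=\sum_jr_j\,qz_j$. The map $(w,r)\mapsto(w+\sum_jr_jz_j,\,r)$ is an isomorphism of $X\oplus E$ onto $W_1$. So the operator obtained acts on a space isomorphic to $X$.

For the last assertion, recall Sobczyk's theorem that a copy of $c_0$ in a separable space is complemented. Thus $X\simeq X_0\oplus E$ with $E=c_0$ or $\ell^1$. Write $E$ as an $E$-sum of copies of itself, and let $A$ be $0$ on $X_0$ and $\lambda_jI$ on the $j$-th copy, with distinct $\lambda_j\in\T$. Each $\lambda_j$ is an eigenvalue of $A\co$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
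The reflexive case is the theorem of Grivaux and Matheron. A non-reflexive Banach lattice contains $c_0$ or a complemented copy of $\ell^1$ (see \cite[Sections 2.3 and 2.4]{MN}), so Theorem \ref{C} applies. If $\ell^p(Z)$ is not reflexive, then neither is $Z$, and we apply Theorem \ref{C} with $A=\bigoplus_j\lambda_jI_Z$, where the $\lambda_j\in\T$ are distinct.
\end{proof}

\subsection{Further remarks and questions}

\begin{remark}\label{nonadjoint}
Let $X$ be the $\ell^2$-sum of spaces $X_n$, $n\in\Z$, where $X_0$ is James's space and $X_n=\ell^2$ for $n\ne0$. This space is quasi-reflexive. Let $T$ map $X_n$ into $X_{n-1}$ by $2I$ for $n\ge2$, by $\frac12I$ for $n\le-1$, and by operators with dense range and injective second adjoint for $n=0,1$. Then $T$ satisfies the Frequent Hypercyclicity Criterion \cite{BM}, it is weakly compact, and $T^{**}$ is injective. If $T$ were an adjoint for some isomorphic predual $X_*$, then $T^{**}$ would preserve the nonzero complement $X_*^\perp$ of $X$ in $X^{**}$. By weak compactness, it would vanish there. So $T$ is not an adjoint for any predual.
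\end{remark}

\begin{remark}
In Theorem \ref{A}, approximate eigenvalues cannot be replaced by eigenvalues. Indeed, Steenbeck has constructed a Hilbert space operator $S$ with no eigenvalue and with an invariant measure other than $\delta_0$; see the account and the extensions in \cite{Z}. Such an operator is not almost surely algebraic, so assertion (3) of Theorem \ref{B} fails for it.
\end{remark}

\begin{remark}
Corollary \ref{sharp}(a) concerns all spaces with a given quotient $X\co$, and an individual space may behave better. Every operator on the space $\mathfrak X$ of Argyros and Haydon \cite{AH} is a scalar plus a compact operator. Hence $T\co$ is scalar for every operator $T$ on $\mathfrak X\oplus\ell^2$. Theorem \ref{A} thus covers all frequently hypercyclic operators on this space, which is not quasi-reflexive.
\end{remark}

When $X^{**}$ is not separable, Theorems \ref{A} and \ref{C} still apply, but we have not obtained a necessary and sufficient condition. This is the part of Question \ref{Q} that our results leave open.

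\begin{question}
Is there an analogue of Theorem \ref{B} for separable spaces with non-separable bidual, in which the invariant measures of $T\co$ are replaced by suitable stationary orbits?
\end{question}

\end{document}
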